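\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\Pb}{\mathbf P}
\newcommand{\Eb}{\mathbf E}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}

\title{Finding Rumor Sources on Scale-Free Networks:\\ A Phase Transition at Exponent $5/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of locating the origin of a rumor from a single snapshot, taken after the rumor has reached a constant fraction of a scale-free network. Shah and Zaman showed that on random trees with finite mean offspring the source can be named with probability bounded away from zero, and they asked how the structure of a network limits this task. Their results do not reach outbreaks that close many cycles, or networks whose degrees have infinite variance.

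We treat both for the Susceptible Infected model with exponential spreading times on the configuration model with power-law exponent $\tau\in(2,3)$. There is a phase transition at $\tau=5/2$. Above it, a polynomial-time estimator returns a set of bounded size that contains the source with probability arbitrarily close to one, even if $99\%$ of the giant component is infected. Below it, every set of $o(n)$ of the $n$ vertices misses the source with probability tending to one. In that phase the source is lost when the infected fraction is only $(\log n)^{-\Theta(1)}$. The impossibility proof rests on a martingale identity that bounds, on an arbitrary graph, the total variation distance between snapshots with different sources.
\end{abstract}

\section{Introduction}

A rumor has gone viral. By the time anyone asks who started it, a sizeable share of the population has heard it. The only evidence is a list of these people and a map of who knows whom. Can the originator still be identified? The same question arises for patient zero of an epidemic and for the first machine hit by a worm.

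Shah and Zaman \cite{SZ11,SZ16} gave the question its mathematical form and asked how the answer depends on the network. They showed that on a branching tree the source leaves a permanent trace: however long the rumor has spread, one guess is correct with probability bounded away from zero. This carries over to a sparse random graph as long as the infected region is a tree.

The outbreaks that attract attention differ from this picture in two ways. They are large, so the infected region is full of cycles. They also occur on networks with hubs, commonly modeled by power-law degrees with an exponent $\tau$ between $2$ and $3$. On such a network the rumor reaches the largest hubs in bounded time and spreads from there to everyone else, and one might expect this to erase all memory of the source. We show that this is so when $\tau<5/2$, and that it is not so when $\tau>5/2$.

\subsection{Related Work}

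On trees the problem is well understood. Following the root-finding work of Bubeck, Devroye and Lugosi \cite{BDL}, Khim and Loh \cite{KL} constructed confidence sets of bounded size for the source on regular trees. Addario-Berry, Fontaine, Khanfir, Langevin and T\^etu \cite{ABF} found the optimal order of the logarithm of that size. Devroye, Lugosi and Maitra \cite{DLM} recover the root of a recursive tree to which random edges have been added.

Less is proved for spreading on graphs with cycles. Zhu and Ying \cite{ZY} study independent cascades on Erd\H{o}s--R\'enyi graphs of growing degree. Their detection guarantee is for short times, and their impossibility result applies once every vertex is infected. Message passing \cite{LMOZ} and learned estimators \cite{SDP} are used in practice, and \cite{SDP} argues for a time horizon beyond which detection fails. See \cite{Zhan} for a recent survey. We know of no earlier threshold for source detection on scale-free networks.

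The forward process on these networks is well studied. Bhamidi, van der Hofstad and Hooghiemstra \cite{BHH} proved that for $\tau\in(2,3)$ the spread is explosive, so that two typical vertices are a bounded passage time apart. Deijfen and van der Hofstad \cite{DH} proved that when two rumors compete, the loser occupies a bounded number of vertices. These phenomena are the same on both sides of $5/2$. We use the size-biased exploration of \cite{BHH}, and prove the estimates we need from scratch.

Two older ideas lie behind our converse. The scores of Section~\ref{sec:general} are the derivatives of the infection times, with respect to a starting time, in Sellke's construction of an epidemic \cite{Sellke}. Carrying a derivative forward along a martingale and then applying the Cauchy--Schwarz inequality is the method of Bismut, and of Elworthy and Li \cite{EL}, for diffusions.

\subsection{Summary of Results}

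Precise statements are in Section~\ref{sec:results}.
\begin{itemize}
\item[1.] \emph{Scale-free networks, macroscopic outbreaks.} When a fixed fraction of the giant component is infected, the source can be confined to a set of bounded size if $5/2<\tau<3$. If $2<\tau<5/2$, it cannot be confined to a set of size $o(n)$ (Theorem~\ref{thm:main}).
\item[2.] \emph{Scale-free networks, smaller outbreaks.} For $\tau<5/2$, the infected fraction at which the source is lost lies between two explicit powers of $1/\log n$ (Theorem~\ref{thm:log}).
\item[3.] \emph{Arbitrary graphs.} We bound how much a second source can change the law of a snapshot (Theorem~\ref{thm:general}). For $\tau<5/2$, the bound shows that all hubs are alike as sources (Theorem~\ref{thm:hubs}).
\end{itemize}

\section{Model and Problem Statement}

\subsection{Model}

Fix $\tau\in(2,3)$ and put $a=\tau-2\in(0,1)$. The vertex set $V$ has $n$ elements, with prescribed degrees $d_u\ge1$ whose sum is even. We assume that there are constants $c_0,C_0>0$ such that, for all large $n$:
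\begin{itemize}
\item[(D1)] $\#\{u:d_u\ge x\}\le C_0\,n\,x^{-(\tau-1)}$ for all $x\ge1$;
\item[(D2)] $\#\{u:d_u\ge x\}\ge c_0\,n\,x^{-(\tau-1)}$ for $1\le x\le c_0n^{1/(\tau-1)}$;
\item[(D3)] at least $c_0n$ vertices are \emph{leaves}, that is, have degree one.
\end{itemize}
Independent degrees with $\Pb(d\ge x)\asymp x^{-(\tau-1)}$ and $\Pb(d=1)>0$ satisfy these conditions with probability $1-\varepsilon$, with constants depending on $\varepsilon$. Theorems~\ref{thm:main} and~\ref{thm:log} therefore cover them too.

The network $G$ is the configuration model: vertex $u$ has $d_u$ half-edges, and all half-edges are paired uniformly at random. Loops and parallel edges are kept, as in \cite{BHH,DH}. Throughout, $y$ is a fixed vertex of maximal degree and $\cC$ is its component. With high probability $\cC$ is the unique component of linear size (see Section~\ref{sec:back}).

The source $v$ is uniform in $\cC$. In the Susceptible Infected (SI) model each edge has an independent exponential spreading time of mean one. The infection time $T_u$ of a vertex $u$ is the least total spreading time of a path from $v$ to $u$.

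For $S\subset V$, let $\vol(S)=\sum_{u\in S}d_u$. Let $\partial S$ be the set of edges with exactly one end in $S$, and let $N(S)=|\partial S|$. Write $S+w$ for $S\cup\{w\}$. Let $S_j$ be the set of the first $j$ infected vertices, or the final infected set if that is smaller, and put $N_j=N(S_j)$.

Given $G$, the sequence $(S_j)$ is a Markov chain: choose a uniform edge of $\partial S_j$ and add its outer end. The time $t_j$ of the $j$th infection satisfies
\begin{equation}\label{eq:hold}
t_{j+1}-t_j=\xi_j/N_j,
\end{equation}
where the $\xi_j$ are independent mean-one exponentials, independent of $G$ and of the chain. The chain can also be started from a set $I$, with $S_{|I|}=I$. We write $\mu^k_I$ for the law of $S_k$ given $G$, and $\|\cdot\|$ for total variation distance.

\subsection{Estimators}

\begin{dfn}
An \emph{estimator of size $K$} is a possibly randomized rule that maps $(G,S_k)$ to a set $\widehat S$ of at most $K$ vertices. The source \emph{can be found} if for every $\varepsilon>0$ there are a constant $K$ and estimators of size $K$ with $\liminf_{n\to\infty}\Pb(v\in\widehat S)\ge1-\varepsilon$.
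\end{dfn}

An observer who holds $G$ and $S_j$ can simulate $S_k$ for any $k\ge j$. Hence positive results pass to earlier snapshots, negative results pass to later ones, and $\|\mu^k_I-\mu^k_{I'}\|$ is non-increasing in $k$. We call this \emph{monotonicity}.

\subsection{Prior Results}

In \cite[Section 3.2]{SZ16} the network is a random tree whose offspring distribution has a finite mean greater than one. Under mild further conditions, the rumor centrality estimator is shown to equal the source with probability bounded away from zero as time grows. The local limit of $G$ is a random tree with \emph{infinite} mean offspring, and a snapshot of linear size is far from a tree, so that theorem does not apply here.

The observer in \cite{SZ16} sees only the infected subgraph. Ours sees all of $G$, so our impossibility results hold in their setting as well.

\section{Main Results}\label{sec:results}

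\subsection{Scale-Free Networks, Macroscopic Outbreaks}

\begin{thm}\label{thm:main}
Fix $\rho\in(0,1)$ and let $k=\lceil\rho|\cC|\rceil$.
\begin{itemize}
\item[(i)] If $5/2<\tau<3$, the source can be found, by an estimator that runs in polynomial time.
\item[(ii)] If $2<\tau<5/2$, every estimator of size $o(n)$ satisfies $\Pb(v\in\widehat S)\to0$.
\end{itemize}
\end{thm}

In case (i), a uniform guess from $\widehat S$ is correct with probability bounded away from zero. So the qualitative conclusion of \cite{SZ16} extends to large outbreaks above $5/2$, and fails for every estimator below $5/2$. The same holds for a snapshot taken at a known time.

\begin{cor}\label{cor:time}
Fix $t>0$, and let the observer receive $G$ and the set infected at time $t$. If $\tau>5/2$, the source can be found. If $\tau<5/2$, then for every $\rho>0$ and every estimator of size $o(n)$, the probability that at least $\rho n$ vertices are infected and $v\in\widehat S$ tends to zero.
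\end{cor}

\subsection{Scale-Free Networks, Smaller Outbreaks}

Below $5/2$, the source survives until the outbreak is within a polylogarithmic factor of linear size.

\begin{thm}\label{thm:log}
Let $k=k(n)$ be deterministic.
\begin{itemize}
\item[(i)] If $2<\tau<3$ and $k\le n(\log n)^{-\gamma}$ for some $\gamma>\frac1{\tau-2}$, the source can be found in polynomial time.
\item[(ii)] If $2<\tau<5/2$ and $k\ge n(\log n)^{-\gamma}$ for some $0<\gamma<\frac1{\tau-2}-2$, then for every $\delta>0$, every estimator of size $n^{1-\delta}$ satisfies $\Pb(v\in\widehat S)\to0$.
\end{itemize}
\end{thm}

\subsection{Arbitrary Graphs: Comparing Two Sources}\label{sec:general}

Let the graph now be any finite multigraph. Take a set $A$ and a vertex $z\notin A$, and start the rumor from $A+z$. Give the \emph{score} $1$ to the vertices of $A$ and the score $0$ to $z$. When a vertex is infected, give it the average of the scores at the other ends of its edges into the infected set. An edge of $\partial S_i$ carries the score of its infected end.

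Let $Q_i$ be the sum of the squared deviations of these $N_i$ edge scores from their mean, with $Q_i=0$ if $N_i=0$. Define
\begin{equation}\label{eq:Gamma}
\Gamma_k(A,z)=\frac2k\Big(\sum_{k/2\le i<k}\Eb[N_iQ_i]\Big)^{1/2}.
\end{equation}

\begin{thm}\label{thm:general}
Let $x\ne z$ be vertices of a finite multigraph, let $k\ge4$, and put $\ell=\lfloor k/2\rfloor$. With $\Pb_x$ and $\Eb_x$ referring to the rumor started from $x$,
\[
\big\|\mu^k_x-\mu^k_{\{x,z\}}\big\|\le\Pb_x(z\notin S_\ell)+\sum_{j<\ell}\Eb_x\Big[\frac{\Gamma_k(S_j,z)}{N_j};\ z\notin S_j,\ N_j>0\Big].
\]
\end{thm}

Here $1/N_j$ is the mean duration of step $j$, and $\Gamma_k$ bounds the rate at which a head start of one source over the other changes the snapshot. On a scale-free network the bound takes a simple form.

\begin{thm}\label{thm:hubs}
Assume \textup{(D1)} and \textup{(D2)}, and let $\tau-2<b<1/2$. There is a constant $C$ such that for all large $n$, all $k\le n$ and every vertex $x$,
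\[
\Eb\big\|\mu^k_x-\mu^k_y\big\|\le C\,(n/k)^{1/2}\,d_x^{\,b-1/2}.
\]
\end{thm}

Thus, for $\tau<5/2$, a large outbreak started from a vertex of large \emph{constant} degree has almost the same law as one started from the biggest hub.

\subsection{The Exponent $5/2$: Discussion}

The following heuristic is not used in the proofs. After $j$ infections the boundary has about $j^{1/a}$ edges, and a good share of them belong to one hub of degree $D\approx j^{1/a}$. By \eqref{eq:hold}, the rumor needs a further time of about $\sum_{i\ge j}i^{-1/a}\approx D^{-(3-\tau)}$ to reach the largest hubs. Almost all other hubs are infected after that moment.

The source is therefore marked by a trail of hubs of increasing degree, in which the hub of degree $D$ is early by $D^{-(3-\tau)}$. The states of its $D$ neighbors measure its infection time to within $D^{-1/2}$. So the trail is legible when $3-\tau<1/2$.

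For the converse one must show that nothing else in the snapshot helps. The head start of a hub is passed on to the smaller hubs it infects, and from them to a region much larger than its neighborhood. The averaging in the definition of the scores is what shows that this larger region adds only a constant factor.

\section{Proofs}

We first prove Theorem~\ref{thm:general} and collect estimates on the growth of the rumor. We then prove the negative results, and finally the positive ones. The letters $c,C$ denote positive constants that may change from line to line. They may depend on $\tau,c_0,C_0$ and on fixed parameters such as $b,\delta,\rho$.

\subsection{Proof of Theorem \ref{thm:general}: Arbitrary Graphs}

\subsubsection{Setup and Notation.}
Fix a function $f$ from vertex sets to $[0,1]$. For $1\le|S|\le k$, let $h(S)$ be the mean of $f$ under $\mu^k_S$. Let $e_{uw}$ be the number of edges between $u$ and $w$. Given a set $S$ and scores $\beta:S\to\mathbb R$, put, for $w\notin S$,
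\[
\lambda_w=\sum_{u\in S}e_{uw},\qquad\phi_w=\sum_{u\in S}e_{uw}\beta_u .
\]
If $w$ is infected next, it receives the score $\phi_w/\lambda_w$. The Markov property gives
\begin{equation}\label{eq:harm}
\sum_{w\notin S}\lambda_w\big(h(S+w)-h(S)\big)=0\qquad(|S|<k).
\end{equation}
For $|S|<k$ define
\[
M(S,\beta)=\sum_{w\notin S}\phi_w\big(h(S+w)-h(S)\big).
\]

\begin{prop}\label{prop:mart}
From any initial set and scores, $M_i=M(S_i,\beta)$ is a martingale up to $i=k-1$.
\end{prop}

\begin{proof}
Let the current set be $S$, with $|S|\le k-2$ and $N(S)>0$. Write $h_w=h(S+w)$ and $h_{uw}=h(S+u+w)$. All sums run over vertices outside $S$.

The vertex $u$ is infected next with probability $\lambda_u/N(S)$, and then $\phi_w$ becomes $\phi_w+e_{uw}\phi_u/\lambda_u$. Also $\phi_u=0$ whenever $\lambda_u=0$. Hence $N(S)$ times the expected next value of $M$ equals
\[
\sum_{u\ne w}(\lambda_u\phi_w+e_{uw}\phi_u)(h_{uw}-h_u).
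\]
Exchange the names $u$ and $w$ in the terms containing $e_{uw}$. In the other terms write $h_{uw}-h_u=(h_{uw}-h_w)+(h_w-h_u)$. The result is
\[
\sum_w\phi_w\sum_{u\ne w}(\lambda_u+e_{uw})(h_{uw}-h_w)+\sum_w\phi_w\sum_u\lambda_u(h_w-h_u).
\]
The first inner sum vanishes by \eqref{eq:harm} at $S+w$. The second equals $N(S)(h_w-h(S))$ by \eqref{eq:harm} at $S$. The total is $N(S)M(S,\beta)$, as required.
\end{proof}

\subsubsection{Step 1: Bounding $M$.}
Start from $A+z$, where $|A+z|\le k/2$, with scores $\beta=\mathbf 1_A$. Write $M_i$ as a sum over the edges of $\partial S_i$. By \eqref{eq:harm}, subtracting a constant from all scores does not change it. We subtract the mean edge score and apply Cauchy--Schwarz:
\[
M_i^2\le Q_iN_iW_i,\qquad W_i=\Eb\big[(h(S_{i+1})-h(S_i))^2\mid S_i\big].
\]
Since $h(S_i)$ is a martingale with values in $[0,1]$, we have $\sum_i\Eb W_i\le1/4$.

By Proposition~\ref{prop:mart}, $M(A+z,\mathbf 1_A)=\Eb M_i$ for each of the $\ell$ indices $k/2\le i<k$. Averaging over these indices and using Cauchy--Schwarz again,
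\begin{equation}\label{eq:Mbound}
|M(A+z,\mathbf 1_A)|\le\frac1\ell\Big(\sum_i\Eb[N_iQ_i]\Big)^{1/2}\Big(\sum_i\Eb W_i\Big)^{1/2}\le\Gamma_k(A,z).
\end{equation}

\subsubsection{Step 2: Delaying the Second Source.}
Run the rumor from $x$ and follow $h(S_j+z)$, which starts at $h(\{x,z\})$. If $z\in S_j$ or $N_j=0$, its next increment has conditional mean zero. Otherwise the conditional mean is
\[
\frac1{N_j}\sum_{w\notin S_j+z}\ \sum_{u\in S_j}e_{uw}\big(h(S_j+z+w)-h(S_j+z)\big)=\frac{M(S_j+z,\mathbf 1_{S_j})}{N_j}.
\]
Moreover, $\Eb_xh(S_\ell+z)$ differs from $\Eb_xh(S_\ell)=h(\{x\})$ by at most $\Pb_x(z\notin S_\ell)$. Sum the increments, apply \eqref{eq:Mbound}, and take the supremum over $f$. This proves Theorem~\ref{thm:general}.\qed

\subsection{Background: Growth of the Rumor}\label{sec:back}

Put $\Delta=n^{1/(1+a)}$ and $m=\lceil(n/\Delta)\log^2n\rceil$. Conditions (D1) and (D2) give $\vol(V)\le Cn$ and $c_0\Delta\le d_y\le C\Delta$. They also give
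\begin{equation}\label{eq:deg}
\sum_ud_u\min(d_u,x)\le Cnx^{1-a}\quad(x>0),\qquad
\sum_{u:\,d_u\ge x}d_u\ge c_0nx^{-a}\quad(1\le x\le c_0\Delta).
\end{equation}

An \emph{exploration} is the chain $(S_i)$ started from a prescribed vertex. We allow one modification: at one prescribed step, a second prescribed vertex may be inserted if it is not yet present. All other steps are called \emph{ordinary}. The history $\cH_i$ records the order of the vertices, the infecting edges, and the pairing of half-edges inside $S_i$.

Given $G$, the probability of a history consistent with $G$ is a product of factors $1/N_j$, and these are determined by the history. So, given $\cH_i$, the pairing is uniform among those consistent with it. In particular, the $N_i$ boundary half-edges are matched by a uniformly random injection to the $R_i=\vol(V\setminus S_i)$ outside half-edges. By symmetry, an ordinary step has the following properties.
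\begin{itemize}
\item[(E1)] The new vertex is $w$ with probability $d_w/R_i$.
\item[(E2)] Let $\kappa\ge1$ be the number of edges from the new vertex $w$ to $S_i$. The conditional law of $(w,\kappa,N_{i+1})$ depends only on $(S_i,N_i)$. Given this triple, those $\kappa$ edges form a uniform subset of $\partial S_i$, and the infecting edge is uniform among them.
\end{itemize}
Note that $R_i\ge n/2$ when $i\le n/2$.

\begin{lem}\label{lem:growth}
Fix $b\in(a,1)$. There are constants $K_0$ and $\rho_0\in(0,1/2)$ such that the following hold.
\begin{itemize}
\item[(i)] With probability $1-O(n^{-10})$, every set $S$ with $|S|\le\rho_0n$ and $\vol(S)\ge K_0|S|$ has $N(S)\ge\vol(S)/2$.
\item[(ii)] For any exploration, with probability $1-O(n^{-10})$, every visited set $S$ with $y\in S$ and $|S|\le\rho_0n$ has $N(S)\ge n(|S|/n)^b$.
\item[(iii)] Start the rumor from any vertex and let $j_0\le m$. Outside an event of probability $Ce^{-j_0^c}+O(n^{-10})$, the following holds if $|S_{j_0}|=j_0$. We have $y\in S_m$, and for each $j_0\le j\le m$ the set $S_j$ contains a vertex of degree at least $j^{1/b}$ and satisfies $N_j\ge\vol(S_j)/2$.
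\item[(iv)] If the starting vertex is uniform in $V$, then $\Pb(\vol(S_j)>x)\le Cjx^{-a}$ for $j\le n/2$ and $x\ge1$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $|S|=j$, $\omega=\vol(S)\ge K_0j$ and $s=a/(1+a)$. By (D1), $\omega\le Cn(j/n)^s$. Pair the half-edges of $S$ one at a time. For small $\rho_0$, each pairing stays inside $S$ with conditional probability at most $p=2\omega/n$.

The event $N(S)<\omega/2$ requires more than $\omega/4$ such pairings. For small $\rho_0$ it therefore has probability at most $2^\omega p^{\omega/4}\le(j/n)^{s\omega/8}$. With $K_0=96/s$ this is at most $(j/n)^{12j}$. There are at most $(en/j)^j$ sets of size $j$, and a union bound finishes the proof.

(ii) Let $j=|S|$. We claim that $\vol(S)\ge2n(j/n)^b$. For small $\rho_0$ this is at least $K_0j$, so (i) then applies.

For $j<m$ the claim holds because $d_y\ge c_0\Delta\ge2n(m/n)^b$ for large $n$. For $j\ge m$ put $x=n/j$. While the volume is below $c_0nx^{-a}/2$, each ordinary step adds a vertex of degree at least $x$ with probability at least $cx^{-a}$, by (E1) and \eqref{eq:deg}. There are at least $j-2$ ordinary steps, and $jx^{-a}\ge\log^2n$. By Chernoff's bound, the probability of reaching size $j$ with volume below $cn(j/n)^a$ is at most $e^{-c\log^2n}$. For small $\rho_0$ we have $c(j/n)^a\ge2(j/n)^b$, which proves the claim.

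(iii) We may assume that $j_0$ is large. For $j\le m$ we have $j^{1/b}\le c_0\Delta$. By (E1) and \eqref{eq:deg}, the probability that $S_j$ has $j$ vertices, all of degree below $j^{1/b}$, is at most $\exp(-cj^{1-a/b})$. Discard these events for all $j_0\le j\le m$, together with the failure of (i).

Since $j^{1/b}\ge K_0j$, induction on $j$ gives $|S_j|=j$ and $N_j\ge\vol(S_j)/2>0$. Finally, each step before the infection of $y$ picks $y$ with probability at least $c\Delta/n$. So $m-1$ steps miss $y$ with probability at most $e^{-c\log^2n}$.

(iv) By (E1) and \eqref{eq:deg}, each vertex $w$ added satisfies $\Eb\min(d_w,x)\le Cx^{1-a}$, and so does the starting vertex. If $\vol(S_j)>x$, these minima sum to at least $x$. Apply Markov's inequality.
\end{proof}

By (ii), $|\cC|\ge\rho_0n$ with high probability. By (iii), the expected number of vertices outside $\cC$ in components of size at least $m$ is $o(1)$. So $\cC$ is the unique giant component.

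Let $\Pb'$ denote the law in which the source is uniform in $V$. For any event $\mathcal A$,
\begin{equation}\label{eq:convert}
\Pb(\mathcal A)\le\rho_0^{-1}\,\Pb'\big(\mathcal A,\ v\in\cC,\ |\cC|\ge\rho_0n\big)+o(1).
\end{equation}

\subsection{Proof of Theorem \ref{thm:hubs}: All Hubs Are Alike}

Let $x\ne y$ and $D=d_x$. By monotonicity we may assume $k\le\rho_0n$. We may also assume that $D$ is large and that $k\ge nD^{2b-1}$, since otherwise the bound is trivial. As $D\le C\Delta$, this gives $\ell=\lfloor k/2\rfloor\ge m$. We compare both $\mu^k_x$ and $\mu^k_y$ with $\mu^k_{\{x,y\}}$, using Theorem~\ref{thm:general}.

\subsubsection{Step 1: The Scores Do Not Spread Out.}
Start an exploration from one of $x,y$, run it to size $j<\ell$, and insert the other vertex, which we call $z$. We work on the event that $z\notin S_j$ and $N_j>0$. Let $\cH$ be the history just after the insertion, and assign scores as in Section~\ref{sec:general} with $A=S_j$. At most $N_j$ boundary edges have score $1$, and at most $d_z$ have score $0$. So the initial value of $Q$ is at most $\min(N_j,d_z)$.

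Consider a later step, from $S_i$, and let $\bar\beta$ be the mean edge score on $\partial S_i$. The new vertex $w$ contributes at most $d_w$ boundary edges, all with score $\beta_w$. A mean minimizes the sum of squared deviations, so
\[
Q_{i+1}\le Q_i+d_w(\beta_w-\bar\beta)^2 .
\]
By (E2), $\beta_w$ is the average of $\kappa$ edge scores sampled without replacement. Therefore
\[
\Eb[(\beta_w-\bar\beta)^2\mid\cH_i,w,\kappa]\le\frac{Q_i}{\kappa N_i}.
\]
Given $G$, the vertex $w$ is chosen with probability $\lambda_w/N_i$, and then $\kappa=\lambda_w$. Also $\Eb[\lambda_w\mid\cH_i]=d_wN_i/R_i$. Hence, by \eqref{eq:deg},
\[
\Eb\Big[\frac{d_w}\kappa\,\Big|\,\cH_i\Big]=\frac1{N_i}\sum_{w\notin S_i}d_w\Pb(\lambda_w\ge1\mid\cH_i)
\le\frac2n\sum_wd_w\min\Big(\frac n{N_i},d_w\Big)\le C\Big(\frac n{N_i}\Big)^{1-a}.
\]
As long as $N_i\ge n(i/n)^b$, it follows that
\[
\Eb[Q_{i+1}\mid\cH_i]\le(1+g_i)Q_i,\qquad g_i=\frac Cn\Big(\frac ni\Big)^{b(2-a)} .
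\]
Since $b(2-a)<1$, we have $\prod_{i\le n}(1+g_i)\le C$.

Let $q$ be the conditional probability, given $\cH$, that $N_i<n(i/n)^b$ at some index $i\le k$ from the insertion onward. All these sets contain $y$, so $\Eb q=O(n^{-10})$ by Lemma~\ref{lem:growth}(ii). We always have $Q_i\le N_i\le Cn$. Stopping at the first such index gives $\Eb[Q_i\mid\cH]\le C\min(N_j,d_z)+Cnq$. By \eqref{eq:Gamma} and Jensen's inequality,
\begin{equation}\label{eq:urn}
\Eb[\Gamma_k(S_j,z)\mid\cH]\le C(n/k)^{1/2}\big(\min(N_j,d_z)^{1/2}+(nq)^{1/2}\big).
\end{equation}
After summing over $j$ and taking expectations, the terms $(nq)^{1/2}$ contribute $O((n/k)^{1/2}n^{-3})$. This is negligible, and we omit it below.

\subsubsection{Step 2: Adding $y$ to the Source $x$.}
By Theorem~\ref{thm:general} and \eqref{eq:urn}, with the rumor started from $x$,
\[
\Eb\|\mu^k_x-\mu^k_{\{x,y\}}\|\le\Pb(y\notin S_\ell)+C(n/k)^{1/2}\sum_{j<\ell}\Eb\big[N_j^{-1/2};\ y\notin S_j,\ N_j>0\big].
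\]
We bound the $j$th summand, up to an error $O(n^{-10})$, in three ranges.
\begin{itemize}
\item For $j\le D^b$ we have $\vol(S_j)\ge D\ge K_0j$. By Lemma~\ref{lem:growth}(i), the summand is at most $2D^{-1/2}$.
\item For $D^b<j\le m$, Lemma~\ref{lem:growth}(iii) with $j_0=j$ bounds it by $2j^{-1/(2b)}+Ce^{-j^c}$.
\item For $j>m$, Lemma~\ref{lem:growth}(iii) with $j_0=m$ shows that it is $O(n^{-10})$.
\end{itemize}
Because $b<1/2$, the series $\sum j^{-1/(2b)}$ converges, and the whole sum is at most $CD^{b-1/2}$.

On the event in Lemma~\ref{lem:growth}(i), the rumor reaches size $j_0=\min(\lfloor D^b\rfloor,m)$. Part (iii) then gives $\Pb(y\notin S_\ell)\le Ce^{-j_0^c}+O(n^{-10})\le CD^{b-1/2}$.

\subsubsection{Step 3: Adding $x$ to the Source $y$.}
Now start the rumor from $y$. By Lemma~\ref{lem:growth}(ii), $N_j\ge n(j/n)^b$ for all $j\le\ell$, except with probability $O(n^{-10})$. By (E1), $\Pb(x\notin S_j,\ |S_j|=j)\le e^{-c(j-1)D/n}$. Theorem~\ref{thm:general} and \eqref{eq:urn} give, up to negligible errors,
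\[
\Eb\|\mu^k_y-\mu^k_{\{x,y\}}\|\le Ce^{-ckD/n}+C\Big(\frac nk\Big)^{1/2}D^{1/2}\sum_{j\ge1}\frac{e^{-c(j-1)D/n}}{n(j/n)^b}.
\]
The last sum is at most $CD^{b-1}$, and $e^{-ckD/n}\le C(kD/n)^{-1/2}$. So the right side is at most $C(n/k)^{1/2}D^{b-1/2}$. The triangle inequality completes the proof of Theorem~\ref{thm:hubs}.\qed

\subsection{Proof of Theorems \ref{thm:main}(ii) and \ref{thm:log}(ii): Impossibility}

Both statements follow from one estimate.

\begin{prop}\label{prop:converse}
Let $a<b<1/2$, $2\le J\le\log n$ and $\sqrt n\le k\le n$. Every estimator of size $K$ satisfies
\[
\Pb'\big(v\in\widehat S,\ |S_J|=J\big)\le C\Big(\frac nk\Big)^{1/2}J^{1-1/(2b)}+\frac CJ+\Big(\frac{2nJ^{2+2/a}}k\Big)^{J}\frac Kn .
\]
\end{prop}

For Theorem~\ref{thm:main}(ii), monotonicity lets us take $k=\lfloor\rho\rho_0n\rfloor$. Since $K=o(n)$, the right side tends to zero if we let $n\to\infty$ and then $J\to\infty$.

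For Theorem~\ref{thm:log}(ii), take $k=\lceil n(\log n)^{-\gamma}\rceil$, choose $b>a$ with $1/b-2>\gamma$, and let $J=\lfloor\log n/(\log\log n)^2\rfloor$. The first two terms tend to zero, and the third is at most $n^{o(1)-\delta}$. In both cases \eqref{eq:convert} finishes the proof.

It remains to prove the proposition. The first $J$ infected vertices act together as one hub. We will see that a rumor started from $y$ can imitate this hub at a cost that is small compared with $n/K$.

\subsubsection{Step 1: Contracting the Early Outbreak.}
Let $A=S_J$. Let $\mathcal E$ be the event that $|A|=J$, $\vol(A)\le J^{2/a}$ and $N(A)\ge J^{1/b}/2$. By Lemma~\ref{lem:growth}(iii) and (iv), $\Pb'(|A|=J,\ \mathcal E^c)\le C/J$. On $\mathcal E$ we have $y\notin A$.

Form $G/A$ by deleting the edges inside $A$ and merging $A$ into one vertex $x$, of degree $D=N(A)$. Given $\cH_J$, this graph is a configuration model conditioned on having no loop at $x$. That event has probability $1-O(D^2/n)$. The new degrees satisfy (D1) and (D2) with slightly changed constants, and $y$ still has maximal degree.

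Put $k'=k-J+1$ and $k''=\lfloor k'/2\rfloor$. Let $\Theta=\|\mu^{k''}_x-\mu^{k''}_y\|$, computed in $G/A$. Theorem~\ref{thm:hubs} gives
\begin{equation}\label{eq:Theta}
\Eb'[\Theta;\mathcal E]\le C(n/k)^{1/2}J^{1-1/(2b)}.
\end{equation}

Given $G$ and $v$, let $h(S)$ be the probability that $\widehat S$ contains $v$ when the estimator is fed a snapshot with law $\mu^k_S$. Then $\Pb'(v\in\widehat S,\ \mathcal E)=\Eb'[h(A);\mathcal E]$. A rumor started from $y$ is independent of $v$, so
\begin{equation}\label{eq:null}
\Eb'h(\{y\})\le K/n .
\end{equation}

\subsubsection{Step 2: Imitating the Contraction.}
Fix $G$, $v$ and $A$ in $\mathcal E$, and fix a spanning tree of $A$. Put $\eta=J^{-2-2/a}k/n$. We couple the rumors started from $y$ in $G$ and in $G/A$.

Give the edges inside $A$ independent exponential spreading times. Give every other edge an independent rate-one Poisson clock, shared by the two graphs. Such an edge transmits when its clock rings while exactly one of its ends is infected. Let $\sigma$ be the time at which $x$ is infected in $G/A$. Let $\mathcal F$ be the event that
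\begin{itemize}
\item $x$ is among the first $k''$ vertices infected in $G/A$;
\item no edge of $\partial A$ rings during $(\sigma,\sigma+J\eta]$;
\item there are fewer than $k''$ rings in total during that interval.
\end{itemize}
The first condition always holds under $\mu^{k''}_x$, so here it fails with probability at most $\Theta$. By Markov's inequality, the other two fail with probability at most $DJ\eta+C(n/k)J\eta\le C/J$.

Independently of the clocks, with probability at least $(\eta/2)^J$, all edges of the spanning tree have spreading time at most $\eta$. Suppose this happens and $\mathcal F$ holds. Then all of $A$ is infected in $G$ by time $\sigma+J\eta$. At that time fewer than $k'$ vertices are infected in $G/A$. The two rumors also infect the vertices outside $A$ at identical times. So the snapshot of size $k$ in $G$ is the snapshot of size $k'$ in $G/A$, with $x$ replaced by $A$.

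The same replacement turns $\mu^{k'}_x$ into $\mu^k_A$, and $\|\mu^{k'}_x-\mu^{k'}_y\|\le\Theta$ by monotonicity. Therefore
\[
h(\{y\})\ge(\eta/2)^J\big(h(A)-2\Theta-C/J\big)\qquad\text{on }\mathcal E .
\]
Solve for $h(A)$, take expectations, and use \eqref{eq:Theta} and \eqref{eq:null}. This proves Proposition~\ref{prop:converse}.\qed

\subsection{Proof of Theorems \ref{thm:main}(i) and \ref{thm:log}(i): Finding the Source}

\subsubsection{Setup and Notation.}
By monotonicity there are two cases to treat.
\begin{itemize}
\item \emph{Case I:} $a>1/2$ and $k=\lceil\rho|\cC|\rceil$.
\item \emph{Case II:} $k=\lfloor n(\log n)^{-\gamma}\rfloor$ with $\gamma>1/a$.
\end{itemize}
Put $\alpha=1/a$. For a small $\delta>0$, define $b$ by $1/b=\alpha-\delta$. Let $\nu=2-\alpha-8\delta$ in Case I and $\nu=1-5\delta$ in Case II. Choose $\delta$ so small that $\nu>0$, $7\delta<\alpha-1$ and, in Case II,
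\begin{equation}\label{eq:gammachoice}
\gamma(1-b)>(\alpha-1+3\delta)(1+\delta)/\nu .
\end{equation}
This is possible because $\alpha<2$ in Case I and $\gamma(1-a)>\alpha-1$ in Case II.

A \emph{level} is a power of two. Let $J_1$ be the least level with $J_1^\nu\ge(\log n)^{1+\delta}$, and let $J_0$ be a large constant level. Put $\theta_J=J^{1-\alpha-3\delta}$. Write $t=t_k$ for the observation time and $\zeta=T_y$. Let $L_u$ be the number of leaves adjacent to $u$.

The next lemma describes the trail left by the source. It is proved in Section~\ref{sec:trail}.

\begin{lem}\label{lem:trail}
Given $\varepsilon>0$, there are constants $B$ and $\Lambda$ such that, for all large $J_0$ and then all large $n$, the following hold with probability at least $1-\varepsilon$. For every level $J\in[J_0,4J_1^2]$:
\begin{itemize}
\item[(a)] $\vol(S_J)\le J^{\alpha+\delta}$;
\item[(b)] any two vertices of $S_J$ are joined within $S_J$ by a path of length at most $\Lambda\log J$;
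\item[(c)] some vertex $u_J\in S_J$ has $L_{u_J}\ge J^{\alpha-2\delta}$;
\item[(d)] $J^{1-\alpha-2\delta}\le\zeta-t_J\le J^{1-\alpha+2\delta}$.
\end{itemize}
In addition:
\begin{itemize}
\item[(e)] $L_y\ge\sqrt n$, with $0\le t-\zeta\le B$ in Case I and $0\le t-\zeta\le\theta_{J_1}/8$ in Case II.
\end{itemize}
\end{lem}

\subsubsection{The Estimator.}
Let $p_u$ be the fraction of the leaves adjacent to $u$ that are infected. A vertex $u$ is \emph{eligible} at level $J$ if $L_u\ge J^{\alpha-2\delta}$. It \emph{passes} at level $J$ if it is eligible and
\[
p_u\ge p_y+\theta_J\quad\text{(Case I)},\qquad\qquad p_u\ge\theta_J\quad\text{(Case II)}.
\]
Let $\cB_J(u)$ be the set of vertices reachable from $u$ by a path of length at most $\Lambda\log J$ whose vertices all have degree at most $J^{\alpha+\delta}$. Then $|\cB_J(u)|\le\exp(C\log^2J)$. The estimator works as follows.
\begin{enumerate}
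\item Choose any vertex $\hat u_{J_1}$ of $G$ that passes at level $J_1$.
\item For $J=J_1/2,J_1/4,\dots,J_0$, choose any $\hat u_J\in\cB_{4J^2}(\hat u_{2J})$ that passes at level $J$.
\item Return $\widehat S=\cB_{J_0^2}(\hat u_{J_0})$, or the empty set if some choice was impossible.
\end{enumerate}
It runs in polynomial time, and its size is bounded independently of $n$.

\subsubsection{Step 1: Leaves as Clocks.}
Let $F(s)=\max(1-e^{-s},0)$. Let $F_u$ be the empirical distribution function of the spreading times on the edges from $u$ to its leaves. A leaf other than the source is infected exactly when the rumor crosses its edge. So an eligible vertex $u$ satisfies
\[
|p_u-F_u(t-T_u)|\le1/L_u\le\theta_J/8 .
\]
Call an eligible vertex \emph{accurate} at level $J$ if
\begin{align*}
&\sup_s|F_u(s)-F(s)|\le\theta_J/8&&\text{(Case I)},\\
&F_u(4\theta_J)\ge2\theta_J\ \text{ and }\ F_u(\theta_J/4)\le\theta_J/2&&\text{(Case II)}.
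\end{align*}
Given $G$ and $v$, the spreading times are independent. In Case I we use the Dvoretzky--Kiefer--Wolfowitz inequality \cite{Massart},
\[
\Pb\big(\sup\nolimits_s|F_u(s)-F(s)|>r\big)\le2e^{-2L_ur^2},
\]
together with $L_u\theta_J^2\ge J^\nu$. In Case II we use Chernoff's bound together with $L_u\theta_J\ge J^\nu$. In both cases an eligible vertex is inaccurate with probability at most $2\exp(-cJ^\nu)$.

We require accuracy of the following vertices:
\begin{itemize}
\item at level $J_1$, all eligible vertices;
\item at each level $J_0\le J<J_1$, all eligible vertices in $\bigcup_{u\in\cB_{4J^2}(v)}\cB_{4J^2}(u)$, and also $y$ if it is eligible.
\end{itemize}
These sets depend only on $G$ and $v$. The requirement therefore fails with probability at most
\[
2n\exp\big(-c(\log n)^{1+\delta}\big)+\sum_{J\ge J_0}\exp\big(C\log^2J-cJ^\nu\big),
\]
which is below $\varepsilon$ for large $J_0$ and $n$. From now on, assume this requirement and the conclusions of Lemma~\ref{lem:trail}.

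\subsubsection{Step 2: Following the Trail.}
We claim that for $J_0\le J\le J_1$:
\begin{itemize}
\item[(A)] if $u_J$ is accurate at level $J$, it passes;
\item[(B)] if $u$ is accurate and passes at level $J$, then $u\in S_{J^2}$.
\end{itemize}
By (d), $\zeta-T_{u_J}\ge J^\delta\theta_J$.

In Case I, an accurate vertex $u$ has $|p_u-F(t-T_u)|\le\theta_J/4$, and this applies to $y$. For large $J_0$,
\[
F(t-T_{u_J})-F(t-\zeta)\ge\tfrac12e^{-B}J^\delta\theta_J\ge2\theta_J,
\]
which gives (A). If an accurate $u$ passes, then $F(t-T_u)-F(t-\zeta)\ge\theta_J/2$. Since $F$ is non-decreasing and $1$-Lipschitz, $\zeta-T_u\ge\theta_J/2$.

In Case II we have $t-T_{u_J}\ge4\theta_J$, so $p_{u_J}\ge2\theta_J-\theta_J/8$, which gives (A). If an accurate $u$ passes, then $F_u(t-T_u)>\theta_J/2$, so $t-T_u>\theta_J/4$. By (e), $\zeta-T_u\ge\theta_J/8$.

In both cases, (d) and the condition $7\delta<\alpha-1$ give
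\[
\zeta-T_u\ge\theta_J/8>J^{2(1-\alpha+2\delta)}\ge\zeta-t_{J^2}.
\]
Thus $T_u<t_{J^2}$, which proves (B).

By (A) and (B), the vertex $\hat u_{J_1}$ exists and lies in $S_{J_1^2}$. Suppose that $\hat u_{2J}\in S_{4J^2}$. By (a) and (b), $\hat u_{2J}\in\cB_{4J^2}(v)$ and $S_{4J^2}\subset\cB_{4J^2}(\hat u_{2J})$. So the set searched at level $J$ contains $u_J$, and all its eligible vertices are accurate. By (A) and (B), $\hat u_J$ exists and lies in $S_{J^2}$.

At the last level we obtain $v\in S_{J_0^2}\subset\cB_{J_0^2}(\hat u_{J_0})=\widehat S$. The estimator therefore succeeds with probability at least $1-2\varepsilon$.\qed

\subsubsection{Proof of Lemma \ref{lem:trail}.}\label{sec:trail}
By \eqref{eq:convert} we may work under $\Pb'$ and count failures only when $v\in\cC$ and $|\cC|\ge\rho_0n$. Let $j_0=\log_2J_0$. Let $\mathcal G$ be the event that $|S_{j_0}|=j_0$ and the conclusions of Lemma~\ref{lem:growth}(iii) hold. Its failure probability, counted in this way, is small when $J_0$ is large.

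We show that on $\mathcal G$ each of (a)--(d) fails at level $J$ with probability $O(J^{-c}+n^{-1/2})$. This suffices, since the levels are powers of two and there are $O(\log\log n)$ of them.

(a) This is Lemma~\ref{lem:growth}(iv).

(b) Let $\operatorname{gen}(u)$ be the distance from $v$ to $u$ in the tree of infecting edges. Let $Z_j$ be the average, over $\partial S_j$, of $2^{\operatorname{gen}(u)}$, where $u$ is the infected end of the edge. Condition on the source, on $N_1$, and on the whole sequence of triples in (E2). These determine $\mathcal G$ and (a), and we assume that both hold.

If the step from $S_j$ adds the vertex $w$ and creates $r$ new boundary edges, then (E2) gives
\[
\Eb\,2^{\operatorname{gen}(w)}=2\,\Eb Z_j,\qquad
\Eb Z_{j+1}=\frac{N_j-\kappa+2r}{N_{j+1}}\,\Eb Z_j=\Big(1+\frac r{N_{j+1}}\Big)\Eb Z_j .
\]
The last factor is always at most $2$. For $j_0\le j<J$ it is at most
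\[
\exp\big(2d_w/\vol(S_{j+1})\big)\le\big(\vol(S_{j+1})/\vol(S_j)\big)^2 .
\]
Hence $\Eb Z_j\le J_0J^{2\alpha+2\delta}$ for $j\le J$. Some vertex of $S_J$ therefore has generation above $g$ with probability at most $2J^{2+2\alpha+2\delta}2^{-g}$. Take $g=\frac12\Lambda\log J$ with $\Lambda$ large.

(c) A step that adds $w$ creates, in expectation, at most $Cd_w(N_j+d_w)/n$ internal edges besides the infecting one. The expected number of loops at $v$ is at most $Cd_v^2/n$. So the probability that (a) holds and $S_J$ does not induce a tree is $O(J^C/n)$.

On $\mathcal G$, the set $S_J$ contains a vertex of degree at least $J^{\alpha-\delta}$. If $S_J$ induces a tree, this vertex has at least $J^{\alpha-\delta}-J$ boundary edges. Given $\cH_J$, the number of them that lead to leaves is hypergeometric. By (D3) its mean is at least $cJ^{\alpha-\delta}$, and Chebyshev's inequality gives (c).

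(d) On $\mathcal G$ we have $\zeta\le t_m$ and $N_j\ge j^{\alpha-\delta}/2$ for $j_0\le j\le m$. By \eqref{eq:hold}, the conditional mean of $t_m-t_J$ given the chain is at most $CJ^{1-\alpha+\delta}$. Markov's inequality gives the upper bound.

If (a) holds at level $2J$, then $y\notin S_{2J}$, and so
\[
\zeta-t_J\ge t_{2J}-t_J\ge(2J)^{-\alpha-\delta}\sum_{J\le j<2J}\xi_j .
\]
The sum is at least $J/2$ except with probability $e^{-cJ}$. This gives the lower bound.

(e) Pair the half-edges of $y$ one at a time. Each of the first $d_y/2$ pairings hits a leaf with probability at least $c$. Since $d_y\ge c_0\Delta$ and $\Delta/\sqrt n\to\infty$, we get $L_y\ge\sqrt n$ with high probability. Also $t\ge\zeta$, because $k\ge m$.

In Case II, on the event in Lemma~\ref{lem:growth}(ii), the conditional mean of $t-\zeta$ given the chain is at most
\[
\sum_{j<k}\frac1{n(j/n)^b}\le C(k/n)^{1-b}.
\]
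By \eqref{eq:gammachoice} this is $o(\theta_{J_1})$, and Markov's inequality applies.

In Case I, fix $\varepsilon'>0$. Apply (d) at one large fixed level $J$, and note that $t_J\le\xi_1+\dots+\xi_J$. This yields a constant $B$ with $\Pb'(v\in\cC,\ \zeta>B)\le\varepsilon'$ for large $n$.

Now $\zeta$ is the passage time between $y$ and a uniform vertex. So the expected number of vertices of $\cC$ at passage time more than $B$ from $y$ is at most $\varepsilon'n$. Except with probability $\varepsilon'/((1-\rho)\rho_0)+o(1)$, their number is at most $(1-\rho)|\cC|$. All other vertices of $\cC$ are infected by time $\zeta+B$, and then $t\le\zeta+B$. Taking $\varepsilon'$ small completes the proof.\qed

\subsection{Proof of Corollary \ref{cor:time}}

Let $\tau>5/2$. By (D3) and (E1), each of the first $cn$ steps of the rumor from $y$ adds a leaf with probability at least $c$. So $\cC$ has order $n$ leaves with high probability. A leaf other than the source is uninfected at time $t$ if its edge has spreading time above $t$. Hence, for some $\rho<1$ depending on $t$, at most $\rho|\cC|$ vertices are infected with high probability. The observer can simulate forward and apply Theorem~\ref{thm:main}(i).

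Let $\tau<5/2$ and $k=\lceil\rho n\rceil$. On the event $t_k\le t$, the set infected at time $t$ can be simulated from $(G,S_k,t_k)$. By \eqref{eq:hold}, given $G$ and the chain, $t_k$ has a density bounded by $N_1\le d_v$. So for any $L$, the probability in question is at most $\Pb(d_v>L)+Lt\,\pi_n$. Here $\pi_n$ is the success probability when $t_k$ is replaced by an independent uniform variable on $[0,t]$.

That rule is a randomized estimator based on $(G,S_k)$, so $\pi_n\to0$ by Proposition~\ref{prop:converse} and \eqref{eq:convert}. Finally let $L\to\infty$, using (D1) and \eqref{eq:convert}.\qed

\section{Conclusion}

On a scale-free network, whether a large outbreak remembers its source is decided by the degree exponent. For $5/2<\tau<3$ the source can be confined to a bounded set, however close the fixed infected fraction is to one. For $2<\tau<5/2$ it cannot be confined to any vanishing fraction of the network. The converse comes from Theorem~\ref{thm:general}, which holds on every graph and may give limits on source detection in other networks.

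Several questions remain open. We have not decided the critical case $\tau=5/2$ for macroscopic outbreaks, and we have not treated $\tau\ge3$. The two exponents in Theorem~\ref{thm:log} differ by $2$, and we conjecture that $1/(\tau-2)$ is the true one. Our estimator uses the uninfected leaves attached to the infected set, and it would be interesting to use the infected subgraph alone. Finally, the proofs rely on exponential spreading times and retain parallel edges. The effect of changing either assumption is not settled here.

\end{document}
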